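\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qtn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spn}{span}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Geodesic submanifolds of hybrids]{A Short Proof of Finiteness for Maximal Geodesic Submanifolds of Hyperbolic Hybrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-volume hyperbolic manifold in which pieces of two incommensurable arithmetic manifolds are glued along a geodesic hypersurface has only finitely many maximal geodesic submanifolds of dimension at least $2$. We give a short proof of this theorem of Fisher, Lafont, Miller, and Stover, valid in every codimension and with cusps allowed. The main step is a proof of their angle rigidity theorem by Galois conjugation of eigenvectors. No superrigidity is used, and the one equidistribution statement we need is derived directly from classical ergodic theory.
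\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

\noindent Our hyperbolic manifolds have dimension $n\ge 3$ and finite volume, and are complete, connected, and oriented. A \emph{geodesic submanifold} is the image of a totally geodesic immersion of a complete, connected, possibly nonorientable manifold of finite volume and dimension between $2$ and $n-1$. It is \emph{maximal} if it lies in no geodesic submanifold of larger dimension. The following goes back to Reid and, for $n=3$, to McMullen.

\begin{qtn}\label{qtn:RM}
Must a non-arithmetic hyperbolic manifold have only finitely many maximal geodesic submanifolds?
\end{qtn}

Fisher, Lafont, Miller, and Stover \cite{FLMS} studied this for a class of manifolds containing the hybrids of Gromov and Piatetski-Shapiro \cite{GPS}, and we use their vocabulary. A \emph{building block} in $M$ is a connected, complete, codimension zero submanifold whose boundary is nonempty and totally geodesic and whose fundamental group is Zariski dense. If finitely many blocks with disjoint interiors cover $M$, then $M$ is \emph{built from} them. Two of these blocks are \emph{adjacent} if they share a boundary component, which is then called a \emph{cutting hypersurface}. Blocks $N_1,N_2$ are \emph{arithmetic and dissimilar} if they are isometric to blocks in two incommensurable arithmetic hyperbolic manifolds $M_1,M_2$. Our aim is a simple proof of the main theorem of \cite{FLMS}.

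\begin{thm}\label{thm:Main}
Suppose that the hyperbolic $n$-manifold $M$ is built from building blocks, two of which are adjacent, arithmetic, and dissimilar. Then $M$ has only finitely many maximal geodesic submanifolds in each codimension $1\le k\le n-2$.
\end{thm}

There have been two approaches to this theorem. The one in \cite{FLMS} shows that a geodesic submanifold crossing from $N_1$ to $N_2$ closes up in both $M_1$ and $M_2$ (closure rigidity), deduces that it crosses orthogonally (angle rigidity), and concludes with a theorem of Dani and Margulis \cite{DM}. It treats every geodesic submanifold of $M_i$ as coming from a subspace defined over the ground field. Belolipetsky, Bogachev, Kolpakov, and Slavich \cite{BBKS} have since found submanifolds of high codimension that do not arise this way. The corrigendum \cite{FLMScorr} records a gap in angle rigidity that affects the proof of Theorem \ref{thm:Main} for $k\ge n/2$.

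The second approach is that of Bader, Fisher, Miller, and Stover \cite{BFMS}, who answered Question \ref{qtn:RM} affirmatively in general. (Margulis and Mohammadi \cite{MM} did so independently for closed $3$-manifolds.) To our knowledge this is the only earlier proof of Theorem \ref{thm:Main} in all codimensions. It combines the theorems of Ratner \cite{Ratner} and Mozes--Shah \cite{MS} with a superrigidity theorem over local fields. In codimension one there are also effective bounds for hybrids, due to Lindenstrauss--Mohammadi \cite{LM} and Ohm--Sanchez \cite{OS}, which rest on effective density theorems.

\medskip

We return to the plan of \cite{FLMS}, which is to play orthogonality against equidistribution. There are two ingredients, and we prove both in full.

The first is angle rigidity in every codimension, proved in \S\ref{sec:Angle} with no closure rigidity. The two blocks give two rational structures on $\R^{n,1}$, and so two ways to apply a field automorphism to a vector. The results differ by a multiple of the normal vector $\eta$ to the cutting hypersurface. If a subspace $P$ represents a crossing submanifold, a look at eigenvectors shows that its two conjugates are either both inside $P$ or both orthogonal to $P$. Subtracting puts $\eta$ in $P$ or in $P^\perp$, which is the theorem. We believe this argument is new.

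The second is that infinitely many maximal geodesic submanifolds must equidistribute. This is known \cite[Prop.\ 3.1]{BFMS} as a consequence of the theorems of Ratner and Mozes--Shah. In \S\ref{sec:Equi} we prove it without quoting them, from one inequality for quartic polynomials and one shearing argument. The ideas there are borrowed: the use of polynomials comes from Dani--Margulis \cite{DM} and Mozes--Shah \cite{MS}, and the shearing argument is Ratner's, arranged as in Einsiedler's exposition \cite{Einsiedler}. Our point is only that in real hyperbolic space they take very little room.

Beyond the background recalled in \S\ref{sec:Background}, we use only Borel's density theorem, the ergodic theorems of Birkhoff and Moore, and ergodic decomposition.

\section{Background on planes and arithmetic lattices}\label{sec:Background}

Here we fix notation and state the standard facts that we need.

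\subsection{Planes and cusps}

Let $V$ be a real vector space with a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(n,1)$, let $\Hy^n$ be one sheet of $\{\ip pp=-1\}$, and set $G=\SO_0(V)$. Write $M=\Ga\backslash\Hy^n$ with $\Ga<G$ a torsion-free lattice. Points of $\partial\Hy^n$ are null lines in $V$, and \emph{two distinct null lines are never orthogonal}. Each nontrivial element of $\Ga$ is parabolic or hyperbolic, where a hyperbolic element may rotate about its axis.

For $m\ge1$, an \emph{$m$-plane} is a subspace $P\subseteq V$ of signature $(m,1)$. We put $\Hy_P=P\cap\Hy^n$ and write $G_P$ and $\Ga_P$ for the stabilizers of $P$. The complement $P^\perp$ is positive definite, and $\sinh d(p,\Hy_P)$ is the length of the projection of $p$ to $P^\perp$. Call $P$ \emph{periodic} if $2\le m\le n-1$ and $\Ga_P$ is a lattice in $G_P$. The geodesic submanifolds of $M$ are exactly the images of the sets $\Hy_P$ with $P$ periodic. We use the following facts; \cite{Ratcliffe} is a general reference.

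\begin{enumerate}
\item[(F1)] If $P$ is periodic, a compact subset of $\Hy^n$ meets only finitely many planes in the orbit $\Ga P$ \cite[Thm.\ 1.13]{Raghunathan}. A hyperplane covering a properly embedded hypersurface of $M$ is periodic \cite[Prop.\ 3.4]{GL}.

\item[(F2)] The limit set of a subgroup of $\Ga$ is the closure of the set of fixed points of its nontrivial elements. If $P$ is periodic, the limit set of $\Ga_P$ is $\partial\Hy_P$. In particular $P$ is spanned by null lines fixed by nontrivial elements of $\Ga$, so there are only countably many periodic planes.

\item[(F3)] There is a countable $\Ga$-invariant set $\mathcal C$ of null vectors, each fixed by a parabolic element of $\Ga$, such that the horoballs $\{p:\ip pv^2<1\}$, $v\in\mathcal C$, are pairwise disjoint and the sets
\[
M(r)=\Ga\backslash\{p\in\Hy^n : \ip pv^2\ge r\text{ for all }v\in\mathcal C\},\qquad 0<r\le1,
\]
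are compact, with interiors covering $M$. (If $M$ is compact, $\mathcal C$ is empty.) The same is true of $\Ga_P$ acting on $\Hy_P$ when $P$ is periodic.
\end{enumerate}

\subsection{Arithmetic lattices}\label{ssec:Arith}

Let $K\subset\R$ be a totally real number field. A \emph{$K$-structure} is the $K$-span $W$ of a basis of $V$, such that the form is $K$-valued on $W$ and becomes definite under each nonidentity embedding $K\to\R$. The elements of $G$ whose matrices in this basis have entries in the ring of integers of $K$ form an arithmetic lattice, and up to commensurability it depends only on $W$.

By the classification of arithmetic lattices in $G$, the fundamental group of an arithmetic hyperbolic manifold containing a geodesic hypersurface is commensurable with a lattice of this kind. See \cite{BBKS}, and \cite[\S10.2]{MR} for $n=3$. These are also the only arithmetic lattices considered in \cite{FLMS}.

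\section{Angle rigidity}\label{sec:Angle}

\noindent In this section $M$ is as in Theorem \ref{thm:Main}, and $\Sigma$ is a cutting hypersurface between the arithmetic and dissimilar blocks $N_1$ and $N_2$. Fix a hyperplane $H=\eta^\perp$ lying over $\Sigma$, with $\ip\eta\eta=1$. A plane $P$ \emph{crosses} $H$ if $\Hy_P$ meets $\Hy_H$ and $P\not\subseteq H$. The crossing is orthogonal exactly when $\eta\in P$.

Let $\widetilde N_i\subset\Hy^n$ be the lift of $N_i$ that borders $\Hy_H$, and let $\Ga_i<\Ga$ be its stabilizer. The region $\widetilde N_i$ is convex and bounded by disjoint hyperplanes, which are periodic by (F1). If $H'$ is one of them, the elements of $\Ga_{H'}$ that preserve each side of $H'$ lie in $\Ga_i$. Lifting the isometric embedding of $N_i$ in $M_i$, we may write $M_i=\Lambda_i\backslash\Hy^n$ with $\Ga_i<\Lambda_i$. Since $M_i$ contains a copy of $\Sigma$, the group $\Lambda_i$ is commensurable with the lattice of a $K_i$-structure $W_i$.

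\medskip

We need two lemmas. The first supplies eigenvectors.

\begin{lemma}\label{lem:Span}
Let $P$ and $Q$ be periodic planes such that $R=P\cap Q$ is a plane. Then $R$ is spanned by null lines, each of which is fixed by a parabolic element of $\Ga_Q$ or by a hyperbolic element of $\Ga_P\cap\Ga_Q$.
\end{lemma}

\begin{proof}
We show that such lines are dense in $\partial\Hy_R$. The group $\Delta=\Ga_P\cap\Ga_Q$ preserves $\Hy_R$, so its limit set lies in $\partial\Hy_R$. By (F2), it suffices to show that this limit set contains every $\zeta\in\partial\Hy_R$ that is not a parabolic fixed point of $\Ga_Q$.

A ray in $\Hy_R$ ending at $\zeta$ cannot remain in one of the horoballs that (F3) provides for $\Ga_Q$. So there are points $p_j\to\zeta$ on the ray and elements $\ga_j\in\Ga_Q$ with $\ga_j^{-1}p_j$ bounded. Since $\ga_j^{-1}p_j\in\ga_j^{-1}P$, by (F1) we may pass to a subsequence along which the plane $\ga_j^{-1}P$ is constant. Then $\ga_j\ga_1^{-1}\in\Delta$. The points $\ga_j\ga_1^{-1}p_1$ stay at bounded distance from $p_j$, so they converge to $\zeta$.
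\end{proof}

The second lemma compares the two rational structures, much as in \cite[\S\S2.6, 2.9]{GPS}. A subscript $\C$ denotes complexification, and the form is extended bilinearly.

\begin{lemma}\label{lem:Conj}
There are an automorphism $\sigma$ of $\C$ and $\sigma$-semilinear bijections $s_1,s_2$ of $V_\C$ such that:
\begin{enumerate}
\item $\ip{s_iv}{s_iw}=\sigma(\ip vw)$ for all $v,w$;
\item every element of $\Ga_i$ has a positive power that commutes with $s_i$;
\item $s_1v-s_2v$ is zero for $v\in H$, and is a nonzero multiple of $\eta$ for $v\in V\ssm H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Ga_0$ be a finite index subgroup of $\Ga_H$ that fixes $\eta$ and preserves $W_1$ and $W_2$. It is a lattice in $\SO_0(H)\cong\SO_0(n-1,1)$, and $n\ge3$. By Borel's density theorem \cite[Ch.\ V]{Raghunathan}, its space of fixed vectors is $\R\eta$, and only scalar endomorphisms of $H$ commute with it. The fixed space is cut out by $K_i$-linear equations, so $W_i=U_i\oplus K_i\eta_i$, where $U_i=W_i\cap H$ and $\eta_i\in\R\eta$.

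Let $K$ be the field generated by the traces of elements of $\Ga_0$, so $K\subseteq K_i$. If $K\ne K_i$, some nonidentity embedding of $K_i$ fixes $K$. Applied to matrix entries, it carries $\Ga_0$ into a compact orthogonal group without changing traces. This is impossible, since the powers of a hyperbolic element have unbounded traces. Hence $K_1=K_2=K$.

The $\Ga_0$-modules $U_1$ and $U_2$ both become $H$ over $\R$. Equivariance is a $K$-linear condition, so there is a nonzero equivariant $K$-linear map $U_2\to U_1$. Its extension to $H$ is a scalar $c$. Thus $cU_2=U_1$, and $c^2\in K$ because the form is $K$-valued on both. The $K$-structure $cW_2$ defines the same lattice as $W_2$, so we may assume $U_1=U_2$.

Write $\eta_2=\theta\eta_1$, so that $\theta^2\in K$. If $\theta\in K$, then $W_1=W_2$ and $M_1$ is commensurable with $M_2$, contrary to hypothesis. Hence some automorphism $\sigma$ of $\C$ fixes $K$ and sends $\theta$ to $-\theta$. Let $s_i$ apply $\sigma$ to coordinates in a basis of $W_i$. Then (1) holds, and $s_i$ commutes with every element preserving $W_i$, which gives (2). For $h\in H$ and $a\in\R$ we have $(s_1-s_2)(h+a\eta_2)=-2\sigma(a)\eta_2$, which gives (3).
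\end{proof}

\noindent We can now prove the statement of \cite[Thm.\ 4.1]{FLMS} in all codimensions.

\begin{thm}[Angle Rigidity]\label{thm:Angle}
A periodic plane $P$ that crosses $H$ contains $\eta$.
\end{thm}

\begin{proof}
Fix $i\in\{1,2\}$. Let $S_i$ be the set of null vectors in $P$ whose line is fixed by a parabolic element of $\Ga_i$ or by a hyperbolic element of $\Ga_i\cap\Ga_P$.

\medskip

\noindent\emph{The set $S_i$ spans $P$.} Pick $p\in\Hy_P\cap\Hy_H$, and let $A$ be the component of $\Hy_P\ssm\Hy_H$ on the side of $\widetilde N_i$. Points of $A$ near $p$ are interior to $\widetilde N_i$. By (F2), $A$ also contains points of the orbit $\Ga_P\,p$, and these lie over $\Sigma$, so they are not interior to $\widetilde N_i$. Hence $A$ meets a boundary hyperplane $H'\ne H$ of $\widetilde N_i$. Since $p\notin H'$, the planes $P\cap H$ and $P\cap H'$ are distinct and of codimension one in $P$, so together they span $P$. Now apply Lemma \ref{lem:Span} with $Q=H$ and with $Q=H'$, and recall that squares of elements of $\Ga_Q$ lie in $\Ga_i$.

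\medskip

\noindent\emph{For $v\in S_i$, the vector $s_iv$ lies in $P_\C$ or in $P^\perp_\C$.} Let $\ga$ be an element fixing $\R v$ as in the definition of $S_i$. Passing to a power, we may assume it commutes with $s_i$.

If $\ga$ is parabolic, then the form is positive semidefinite on $\ker(\ga-1)\subset V$, with radical $\R v$. The map $s_i$ preserves the complexified kernel and, by Lemma \ref{lem:Conj}(1), its radical. So $s_iv\in\C v\subset P_\C$.

If $\ga$ is hyperbolic, then $\C v$ is the whole eigenspace of $\ga$ for some eigenvalue $\lambda$. Therefore $\C s_iv$ is the whole eigenspace for $\sigma(\lambda)$. Since $\ga$ preserves both summands of $V_\C=P_\C\oplus P_\C^\perp$, a one-dimensional eigenspace lies in one of them.

\medskip

\noindent\emph{Conclusion.} If $v,v'\in S_i$ are not proportional, then $\ip v{v'}\ne0$, so $\ip{s_iv}{s_iv'}\neq0$. Thus all of $s_i(S_i)$, and with it $s_i(P)$, lies in a single summand $Y_i\in\{P_\C,P_\C^\perp\}$. The maps $s_1$ and $s_2$ agree on $P\cap H\ne0$, so $Y_1=Y_2$. Taking $v\in P\ssm H$ in Lemma \ref{lem:Conj}(3) gives $\eta\in Y_1$. Finally $\eta\notin P^\perp$, because $P\not\subseteq H$. Hence $\eta\in P$.
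\end{proof}

\begin{rem}
When $P$ is known to be defined over $K$ in both structures, the last step amounts to the computation in \cite[\S4]{FLMS}, which Benoist and Oh \cite{BO} found independently for $n=3$. A plane can instead be orthogonal to its Galois conjugates, as happens for the Weil restriction subspaces of \cite{BBKS}. Their examples suggested the dichotomy above, but we do not use their classification, and we never ask whether $P$ closes up in $M_i$.
\end{rem}

\section{Equidistribution and the proof of the main theorem}\label{sec:Equi}

\noindent Until \S\ref{ssec:Proof}, $M$ is any hyperbolic manifold. We state the equidistribution theorem in \S\ref{ssec:Frames}, prove its two halves in \S\ref{ssec:Avoid} and \S\ref{ssec:Shear}, and then deduce Theorem \ref{thm:Main}.

\subsection{Frames and horocycles}\label{ssec:Frames}

Fix $2\le m\le n-1$ and an orthonormal basis $e_0,\dots,e_n$ of $V$ with $e_0\in\Hy^n$. Put $P_0=\spn(e_0,\dots,e_m)$ and $\xi=e_0+e_1$. The group $G$ acts on the right on $X=\Ga\backslash G$, and the map $\pi:X\to M$, $\Ga g\mapsto\Ga ge_0$, is proper. For a plane $Q$, let $L_Q<G$ be $\SO_0(Q)$, acting trivially on $Q^\perp$. It is normal and cocompact in $G_Q$.

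For $w\in\spn(e_2,\dots,e_n)$ define
\[
D_wv=\ip vw\,\xi-\ip v\xi\,w,\qquad u(w)=\exp D_w .
\]
The elements $u(w)\in G$ commute with one another. The horocycle flow is given by $u_t=u(te_2)\in L_{P_0}$, and
\begin{equation}\label{eq:ut}
u_tv=v+tD_{e_2}v-\tfrac12t^2\ip v\xi\,\xi .
\end{equation}
The orbit of $\Ga g$ projects to the image in $M$ of the horocycle
\[
c_g(t)=gu_te_0=ge_0+t\,ge_2+\tfrac12t^2\,g\xi .
\]

If $P$ is a periodic $m$-plane, then $\{\Ga g: gP_0=P\}$ is an orbit of $G_{P_0}$ and carries an invariant probability measure $\mu_P$. A subspace not containing $P$ meets the sphere $\partial\Hy_P$ in a null set. So for almost every $g$ with $gP_0=P$, the vector $g\xi$ avoids any given countable family of such subspaces.

\begin{thm}\label{thm:Equi}
Let $P_1,P_2,\dots$ be periodic $m$-planes covering distinct maximal geodesic submanifolds of $M$. Then a subsequence of the measures $\mu_j=\mu_{P_j}$ converges weakly to the $G$-invariant probability measure on $X$.
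\end{thm}

\subsection{Avoiding cusps and submanifolds}\label{ssec:Avoid}

For $0<\delta<1$ put $\epsilon(\delta)=8\delta^{1/4}$. If $f$ is a real polynomial of degree at most $4$ and $J$ is a bounded interval, then
\begin{equation}\label{eq:Poly}
\big|\{t\in J: |f(t)|<\delta\sup\nolimits_J|f|\}\big|\le\epsilon(\delta)\,|J| .
\end{equation}
Indeed, if this set has measure $a>0$, it contains five points at mutual distances at least $a/5$, and Lagrange interpolation at these points gives $1\le5\delta(5|J|/a)^4$.

\begin{lemma}\label{lem:Horo}
Let $0<r\le1$, $0<\delta<1$, and $g\in G$.
\begin{enumerate}
\item If $I$ is a bounded interval and $c_g|_I$ passes over $M(r)$, then $c_g|_I$ spends time at most $\epsilon(\delta)|I|$ over $M\ssm M(\delta r)$.
\item Let $Q$ be a periodic plane with image $Z\subset M$, and suppose that $g\xi$ lies in no plane of $\Ga Q$. Then for all large $T$, the segment $c_g|_{[0,T]}$ spends time at most $C\epsilon(\delta)T$ over the open set
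\[
O_{r,\delta}=\{x\in\operatorname{int}M(r):\sinh^2d(x,Z)<\delta\},
\]
where $C$ depends only on $Q$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $v\in\mathcal C$, the function $f_v(t)=\ip{c_g(t)}v^2$ is a polynomial of degree at most $4$. The components $J$ of the sets $\{t\in I:f_v(t)<r\}$, $v\in\mathcal C$, are pairwise disjoint. None is all of $I$, so $\sup_Jf_v=r$. Apply \eqref{eq:Poly} to each and sum.

(2) For $Q'\in\Ga Q$, the function $f_{Q'}(t)=\sinh^2d(c_g(t),\Hy_{Q'})$ is a polynomial of degree exactly $4$, since $g\xi\notin Q'$. By (F1), only finitely many $Q'$ have $f_{Q'}(0)<1$. So for large $T$, every component $J$ of every set $\{t\in[0,T]:f_{Q'}(t)<1\}$ has $\sup_Jf_{Q'}=1$. Consider those pairs $(Q',J)$ for which $c_g|_J$ passes over $M(r)$. By \eqref{eq:Poly}, the time spent over $O_{r,\delta}$ is at most $\epsilon(\delta)\sum|J|$, summed over these pairs.

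Define $\delta_0$ by $\epsilon(\delta_0)=1/2$. By (1), each of these segments $c_g|_J$ spends at least half its time over the compact set $M(\delta_0r)$. By (F1), a point $p$ over that set satisfies $\sinh d(p,\Hy_{Q'})<1$ for at most $C_0=C_0(Q,r)$ planes $Q'\in\Ga Q$. Hence $\sum|J|\le2C_0T$.
\end{proof}

\begin{prop}\label{prop:Limit}
In the setting of Theorem \ref{thm:Equi}, a subsequence of $(\mu_j)$ converges to a probability measure $\mu$ such that $\mu(\pi^{-1}Z)=0$ for every geodesic submanifold $Z$.
\end{prop}

\begin{proof}
For a Borel set $A\subseteq M$, invariance and Fatou's lemma give
\begin{equation}\label{eq:Fatou}
\mu_j(\pi^{-1}A)\le\int\limsup_{T\to\infty}\frac1T\big|\{t\in[0,T]:\pi(xu_t)\in A\}\big|\,d\mu_j(x).
\end{equation}
For $\mu_j$-almost every $\Ga g$, the vector $g\xi$ is proportional to no $v\in\mathcal C$. Then each $f_v$ tends to infinity, so $c_g|_{[0,\infty)}$ lies in no single horoball and must pass over $M(1)$. By Lemma \ref{lem:Horo}(1) and \eqref{eq:Fatou}, every $\mu_j$ gives mass at least $1-\epsilon(\delta)$ to the compact set $\pi^{-1}M(\delta)$. Hence a subsequence converges to a probability measure $\mu$.

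Now let $Z$ be the image of a periodic plane $Q$. By maximality, $P_j$ lies in a plane of $\Ga Q$ for at most one $j$. For every other $j$, Lemma \ref{lem:Horo}(2) applies $\mu_j$-almost everywhere, and \eqref{eq:Fatou} gives $\mu_j(\pi^{-1}O_{r,\delta})\le C\epsilon(\delta)$. The set $O_{r,\delta}$ is open, so $\mu$ satisfies the same bound. Let $\delta\to0$, and then $r\to0$.
\end{proof}

\subsection{Shearing}\label{ssec:Shear}

The next proposition is a special case of Ratner's theorem. Its proof follows \cite{Einsiedler}, with the representation theory replaced by formula \eqref{eq:ut}. We use Moore's theorem \cite{Moore} in the following form: an ergodic probability-preserving action of $\SO_0(m,1)$, $m\ge2$, remains ergodic on restriction to any closed noncompact subgroup.

\begin{prop}\label{prop:Shear}
Let $\nu$ be an $L_{P_0}$-invariant and ergodic probability measure on $X$ such that $\nu(\pi^{-1}Z)=0$ for every geodesic submanifold $Z$. Then $\nu$ is $G$-invariant.
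\end{prop}

\begin{proof}
Let $Q\supseteq P_0$ be a plane of largest dimension for which $L=L_Q$ preserves $\nu$, and suppose that $Q\neq V$.

Every $G_Q$-orbit is $\nu$-null. For suppose the orbit of $\Ga g$ is not. Restricting $\nu$ to it and averaging over the compact group $G_Q/L$ gives a finite $G_Q$-invariant measure on the orbit. Then $gQ$ is periodic and the orbit lies over a geodesic submanifold, contrary to hypothesis.

\medskip

\noindent\emph{Step 1: Good points.} By the theorems of Moore and Birkhoff, there is a compact set $\Omega$ with $\nu(\Omega)>0.9$ consisting of points whose forward $u_t$-orbits equidistribute with respect to $\nu$. Let
\[
\Omega_1=\big\{x: |\{t\in[T,2T]:xu_t\in\Omega\}|\ge\tfrac23T\text{ for all }T\ge T_0\big\}.
\]
By Birkhoff's theorem we can fix $T_0$ so that $\nu(\Omega_1)>0.9$. Fix a compact set $B\subset L$ of Haar measure $|B|=1$, and let
\[
\Omega_2=\big\{x:|\{b\in B:xb\in\Omega_1\}|>0.8\big\}.
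\]
By $L$-invariance and Fubini's theorem, $\nu(\Omega_2)>0$. So $\Omega_2$ meets uncountably many $G_Q$-orbits. An uncountable subset of $X$ contains one of its accumulation points, so there are $x\in\Omega_2$ and $g_j\to1$ in $G\ssm G_Q$ with $xg_j\in\Omega_2$.

\medskip

\noindent\emph{Step 2: Sliding along $L$.} For a linear map $\phi:Q\to Q^\perp$, let $E(\phi)\in G$ be the exponential of the skew-adjoint map that equals $\phi$ on $Q$ and sends $Q^\perp$ into $Q$. Then
\begin{equation}\label{eq:E}
l^{-1}E(\phi)\,l=E(\phi l)\quad(l\in L),\qquad u(w)=E(-\ip\cdot\xi\,w)\quad(w\in Q^\perp).
\end{equation}
These skew-adjoint maps form a complement to $\mathfrak{so}(Q^\perp)\oplus\mathfrak{so}(Q)$ in $\mathfrak{so}(V)$. So for large $j$ we can write $g_j=E(\phi_j)k_jl_j$, with $\phi_j\to0$, $k_j\to1$ in $\SO(Q^\perp)$, and $l_j\to1$ in $L$. Here $k_j$ commutes with $L$, and $\phi_j\ne0$ because $g_j\notin G_Q$. Passing to a subsequence, assume $\phi_j/\|\phi_j\|\to\phi\neq0$.

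Since $L\xi$ spans $Q$, the analytic function $b\mapsto\phi(b\xi)$ on $L$ is not identically zero. So it has no zero on some compact set $B'\subseteq B$ with $|B'|>0.9$. The condition $xb\in\Omega_1$ holds on a subset of $B$ of measure greater than $0.8$. The condition $xg_jl_j^{-1}b\in\Omega_1$ holds on a subset of $B$ of measure greater than $0.8-|l_jB\ssm B|$, and $|l_jB\ssm B|\to0$. Hence for large $j$ some $b_j\in B'$ satisfies both. By \eqref{eq:E}, this says that $\Omega_1$ contains the two points
\[
x_j=xb_j\qquad\text{and}\qquad y_j=x_jE(\phi_jb_j)k_j .
\]

\medskip

\noindent\emph{Step 3: Flowing.} Put $T_j=\|\phi_j\|^{-1/2}$, which tends to infinity. By the definition of $\Omega_1$, for large $j$ there is $t_j\in[T_j,2T_j]$ such that $\Omega$ contains both
\[
x_ju_{t_j}\qquad\text{and}\qquad y_ju_{t_j}=x_ju_{t_j}\,E(\phi_jb_ju_{t_j})\,k_j .
\]
Passing to a subsequence, assume $x_ju_{t_j}\to z\in\Omega$, $b_j\to b\in B'$, and $t_j/T_j\to\tau\in[1,2]$. By \eqref{eq:ut},
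\[
\phi_jb_ju_{t_j}=\frac{\phi_j}{\|\phi_j\|}\,b_j\,\frac{u_{t_j}}{T_j^2}\longrightarrow-\ip\cdot\xi\,w,\qquad\text{where }w=\tfrac12\tau^2\phi(b\xi)\in Q^\perp\ssm\{0\}.
\]
Thus $z$ and $z\,u(w)$ both lie in $\Omega$. Their orbits both equidistribute with respect to $\nu$, and $u(w)$ commutes with the flow, so $u(w)$ preserves $\nu$.

The stabilizer of $\nu$ is a closed subgroup containing $L$. Conjugating $u(w)$ by the elements of $L$ that rescale $\xi$, we see that it contains $u(\lambda w)$ for all $\lambda>0$, so its Lie algebra contains $D_w$. Conjugating by all of $L$ and taking linear combinations, we obtain the maps $v\mapsto\ip vwq-\ip vqw$ for all $q\in Q$. Together with $\mathfrak{so}(Q)$ these span $\mathfrak{so}(Q\oplus\R w)$. So $L_{Q\oplus\R w}$ preserves $\nu$, contradicting the choice of $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}\label{ssec:Proof}

It remains to put the pieces together.

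\begin{proof}[Proof of Theorem \ref{thm:Equi}]
The measure $\mu$ of Proposition \ref{prop:Limit} is $L_{P_0}$-invariant. By (F2) there are only countably many geodesic submanifolds $Z$, so the union of the sets $\pi^{-1}Z$ is null for $\mu$, and hence for almost every $L_{P_0}$-ergodic component of $\mu$. By Proposition \ref{prop:Shear} these components are $G$-invariant, and therefore so is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Put $m=n-k$, and let $H=\eta^\perp$ be as in \S\ref{sec:Angle}. An $m$-plane $P$ crosses $H$ without containing $\eta$ exactly when the projection $\eta_P$ of $\eta$ to $P$ satisfies $0<\ip{\eta_P}{\eta_P}<1$. Since $m<n$, the elements $g\in G$ for which $gP_0$ has this property form a nonempty open set. Let $\mathcal U$ be its image in $X$. By Theorem \ref{thm:Angle}, $\mu_P(\mathcal U)=0$ for every periodic $m$-plane $P$.

If $M$ had infinitely many maximal geodesic submanifolds of dimension $m$, then by Theorem \ref{thm:Equi} the $G$-invariant measure would also vanish on the nonempty open set $\mathcal U$. This is impossible.
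\end{proof}

\end{document}
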